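\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bK}{\bar{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
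\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Non-normal fibers of Mori fibrations]{Non-normal fibers of Mori fibrations in large and small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14D06, 14J45, 13A35}

\begin{abstract}
We treat Koll\'ar's question on non-normal fibers of Mori fibrations in all dimensions.
If the characteristic exceeds a bound depending only on the relative dimension $n$, a separable Mori fibration with $F$-pure total space has normal general fibers. Given log resolutions in dimension $\leq n$, the same holds for all separable fibrations of log canonical pairs with relatively nef anti-log canonical divisor. No bounds on indices, discrepancies or coefficients are imposed. In contrast, in every characteristic each singularity $z^{p^e}=g(y_1,\ldots,y_s)$ with $dg\neq0$ occurs, up to a smooth factor, on the general fibers of a Mori fibration from a smooth Fano variety to the projective line.
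\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{fibration} is a morphism $f:Z\to B$ between normal projective varieties over an algebraically closed field $k$, with $f_*(\O_Z)=\O_B$. It is a \emph{Mori fibration} if $\dim(B)<\dim(Z)$, the total space is $\QQ$-factorial and klt, $\rho(Z)=\rho(B)+1$, and $-K_Z$ is relatively ample. The generic fiber $V$ of a fibration is a normal variety over $F=k(B)$. In characteristic $p>0$ it may lose this property under inseparable field extensions, and then the general closed fiber is non-normal. We call $f$ \emph{separable} if $V$ is at least geometrically reduced. This always holds when $B$ is a curve \cite{Sch}.

Koll\'ar \cite{Kol} asked whether non-normal general fibers occur for Mori fibrations on threefolds. This question is the subject of the paper of Fanelli and Schr\"oer \cite{FS}, which is our starting point. Behind it stands a broader expectation: the fibrations produced by the minimal model program should behave as in characteristic zero once $p$ is large compared with the dimension.

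For curves this follows from Tate's genus change formula \cite{Tat}. Regular del Pezzo surfaces are geometrically normal for $p\geq5$ by Patakfalvi and Waldron \cite{PW}, and surfaces of del Pezzo type were analyzed by Bernasconi and Tanaka \cite{BT}. Wang and Zhang \cite{WZ} proved geometric reducedness of log canonical surface pairs with nef anti-log canonical divisor for $p\geq 7$, and asked about normality in the regular case. All this rests on the classification of surfaces. In dimension $n$, Ji and Waldron \cite{JW} showed for $p>2n+1$ that geometric non-reducedness of the generic fiber of a Mori fibration comes from the base of some rational fibration. Our main result concerns normality in all dimensions:

\begin{maintheorem}
{\rm (See \ref{main fibration}.)}
For each $n$ there is a number $p_0(n)$ with the following property. Let $f:Z\to B$ be a separable fibration of relative dimension $n$ in characteristic $p>p_0(n)$. Then the general fiber is normal in each of the following cases:
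\begin{enumerate}
\item The morphism $f$ is a Mori fibration and $Z$ is $F$-pure.
\item There is a log canonical pair $(Z,\Delta)$ such that $-(K_Z+\Delta)$ is nef on the generic fiber, and log resolutions exist for varieties of dimension $\leq n$ over $k(B)$.
\end{enumerate}
\end{maintheorem}

Case (1) includes smooth, toric and strongly $F$-regular total spaces. Case (2) includes all klt Mori fibrations and all log Calabi--Yau fibrations, with arbitrary rational coefficients. In neither case do the fibers form a bounded family.

The result has three limitations. The number $p_0(n)$ is not computed. Separability is a real assumption when $\dim(B)\geq2$. And while (1) is unconditional in all dimensions, (2) is unconditional only for $n\leq3$, by Cossart and Piltant \cite{CP}. For $n=2$ it answers, in combination with \cite{WZ}, the question of Wang and Zhang. Perry and Schreieder \cite{PS} have announced resolution of singularities in characteristic large relative to the dimension, which is the range of interest here. Since only a sketch is available, and since we need the version for pairs, we keep resolution as an explicit hypothesis. We use neither the minimal model program nor vanishing theorems.

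Some bound on $p$ is unavoidable, even for smooth total spaces over curves:

\begin{maintheorem}
{\rm (See \ref{main examples}.)}
Let $p>0$ be arbitrary, $q>1$ a power of $p$, and $g\in k[y_1,\ldots,y_s]$ a polynomial that is not a $p$-th power. Then there is a Mori fibration $f:X\to\PP^1$ on a smooth Fano variety, and a smooth surjection from an open set of $X$ onto $\AA^{s+1}$ under which $f$ is the pullback of $z^q-g(y)$. In particular, in every characteristic there is such a fibration without any normal closed fiber.
\end{maintheorem}

Fanelli and Schr\"oer exploit that the locus of non-smoothness of a regular variety has no rational points. Our key result goes in the opposite direction, and requires neither $F$-purity nor log canonicity:

\begin{maintheorem}
{\rm (See \ref{main separable}.)}
Let $V$ be a normal, $\QQ$-factorial, geometrically reduced projective variety of dimension $n$ with $\rho(V)=1$ and $-K_V$ nef, over a field of finite $p$-degree and characteristic $p>p_0(n)$. If $V$ is not geometrically normal, then geometric normality fails at some point with separable residue field.
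\end{maintheorem}

The model is a projective cone over a regular curve that is not geometrically normal, where the point is the vertex. In general, the conductor of an inseparable base change has coefficients at least $p-1$. This forces a Seshadri constant to be small. From that we obtain a family of curves on which the relevant rational functions have degree bounded independently of $p$, so their poles are separable. For log canonical pairs we degenerate along a separable valuation and repeat. The degenerate objects need not be varieties, so we work throughout with multigraded linear series that are stable under the Cartier operator.

Several ideas are borrowed. Producing jets by the Frobenius trace is due to Musta\c{t}\u{a} and Schwede \cite{MS}. Section \ref{Differential} recasts the method of differentiating sections and composing correspondences, as used by Ein, K\"uchle and Lazarsfeld \cite{EKL} and by Hwang and Keum \cite{HK}. Stability under the Cartier operator is modeled on Schwede's $F$-adjunction \cite{Swd} and Shokurov's saturated algebras \cite{Sho}. The examples use the Godeaux--Serre method, and are related to the inseparable quotients of Maddock \cite{Mad} and of Waldron and Witaszek \cite{WW}.

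\medskip
Here is the plan. Sections \ref{Separable} and \ref{Systems} introduce separable valuations and Cartier systems. Section \ref{Differential} is a piece of differential algebra in characteristic zero, which yields curves of bounded degree in Section \ref{Curves} and separable poles in Section \ref{Poles}. Picard number one is treated in Section \ref{Picard}, and log canonical pairs in Section \ref{Pairs}. Section \ref{Examples} contains the examples and is independent of the rest. The last section returns to fibrations.

\section{Separable points and volume forms}
\label{Separable}

Let $F$ be a field of characteristic $p>0$ with $[F:F^p]<\infty$, and let $\bF$ be its \emph{perfect closure}. The letter $q$ denotes powers of $p$. A \emph{variety} is an integral separated $F$-scheme of finite type. A point $x$ on it is \emph{separable} if the extension $F\subset\kappa(x)$ is separable. A variety that is regular at a separable point is smooth there (compare \cite{FS}, Proposition 2.4). Geometric normality can be tested over $F^{1/p}$. The following fact is presumably well known:

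\begin{proposition}
\label{F-pure}
A normal geometrically reduced variety is geometrically normal at each separable point at which it is $F$-pure.
\end{proposition}

\proof
Let $(R,\mm)$ be the local ring, and $R'=R\otimes_FF^{1/p}\subset R^{1/p}$. Since $R/\mm$ is separable over $F$, the ring $R'$ is local with maximal ideal $\mm R'$. The $R'$-module $\Hom_R(R',R)$ is free on one generator $\psi$. Hence a splitting $R^{1/p}\to R$ has the form $\psi\circ\varphi$ with $\varphi:R^{1/p}\to R'$ linear over $R'$. From $\psi(\varphi(1))=1$ we get $\varphi(1)\notin\mm R'$. So $R'$ is a direct summand of the normal domain $R^{1/p}$, and therefore normal.
\qed

\medskip
The next statement is a weak form of results in \cite{Tat} and \cite{PW}.

\begin{proposition}
\label{conductor}
Suppose $p$ is odd, and let $V$ be a normal geometrically reduced variety that is not geometrically normal. Then there is a field $F\subset F'\subset F^{1/p}$ such that the conductor divisor $C$ on the normalization $Y$ of $V\otimes_FF'$ is non-zero, and all its non-zero coefficients are at least $p-1$.
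\end{proposition}

\proof
Choose $F'=F_1(\tau)$ of degree $p$ over $F_1$ such that $V\otimes F_1$ is normal and $V\otimes F'$ is not. The latter satisfies $(S_2)$, so $C\neq0$. At a generic point of the conductor, its local ring is $A=R[\tau]$ for a discrete valuation ring $R$ with uniformizer $\pi$. As $A$ is not regular, we can write $A=R[y]$ with $y^p\in\pi^2R$. Let $\tilde A$ be the normalization and $f\in\{1,p\}$ its residue degree over $R$. We have $y^i/\pi\in\tilde A$ for $i\geq p/2$. If $f=p$, then $\pi$ is a uniformizer of $\tilde A$, so even $y/\pi\in\tilde A$. In both cases $\tilde A/A$ has length at least $f(p-1)/2$. The length formula for the Gorenstein ring $A$ (\cite{FS}, Proposition A.2) shows that this length is $f/2$ times the coefficient of $C$.
\qed

\medskip
Let $F\subset K$ be a finitely generated separable extension of transcendence degree $\nu$, and put $\bK=K\otimes_F\bF$. A \emph{volume form} is an element of $\Lambda^\nu\Omega^1_{\bK/\bF}$. For a separating basis $x=(x_1,\ldots,x_\nu)$, write $dx=dx_1\wedge\ldots\wedge dx_\nu$ and $\dlog x=dx/(x_1\cdots x_\nu)$. Each $g\in\bK$ has a unique expansion
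\begin{equation}
\label{expansion}
g=\sum_{0\leq a_1,\ldots,a_\nu<q}g_a^q\,x^a .
\end{equation}
The \emph{Cartier operator} $\mathscr C_q(g\dlog x)=g_0\dlog x$ does not depend on the choice of $x$.

A \emph{separable valuation} is a valuation $w:K^\times\to\ZZ$, surjective and trivial on $F$, whose residue field $\kappa(w)$ is separable of transcendence degree $\nu-1$ over $F$. It extends to $\bK$ with the same value group, and
\begin{equation}
\label{orthogonal}
w\Big(\sum c_ig_i\Big)=\min w(g_i)
\end{equation}
for $g_i\in K$ and $F$-linearly independent $c_i\in\bF$. Let $x_1\in K$ be a uniformizer, and let $x_2,\ldots,x_\nu$ lift a separating basis of $\kappa(w)$. Then $x$ is a separating basis of $K$. Put $w(g\dlog x)=w(g)$. This is one plus the usual order of vanishing, so it does not depend on $x$.

If $w(g)\geq j$, let $[g]_j$ be the residue class of $gx_1^{-j}$, and put $[g\dlog x]_j=[g]_j\dlog(x_2,\ldots,x_\nu)$. In \eqref{expansion}, the value of $g$ is the minimum of the values of the summands. So for each volume form $\omega$ with $w(\omega)\geq qj$ we have
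\begin{equation}
\label{residue}
w(\mathscr C_q\omega)\geq j\quad\text{and}\quad[\mathscr C_q\omega]_j=\mathscr C_q[\omega]_{qj}.
\end{equation}

A \emph{$\QQ$-form} is a formal product of a non-zero volume form and an element of $\bK^\times\otimes\QQ=K^\times\otimes\QQ$. We call a $\QQ$-form $\eta$ \emph{logarithmic} if $w(\eta)\geq0$ for all separable valuations $w$.

\begin{lemma}
\label{snc}
Let $U$ be a regular model of $K$, and $w$ a separable valuation with center $x\in U$. Suppose that near $x$ we have $\dv(\eta)=\sum_{i=1}^j(a_i-1)\dv(z_i)$, where $z_1,\ldots,z_j$ is part of a regular system of parameters. Then the valuations $\ord_{z_i}$ are separable, and $w(\eta)\geq\sum a_iw(z_i)$. For $j=0$ we have $w(\eta)>0$.
\end{lemma}

\proof
The point $x$ is separable because $\kappa(x)\subset\kappa(w)$. So $U$ and the divisors $z_i=0$ are smooth at $x$, and the $z_i$ extend to \'etale coordinates. It remains to note that forms $\dlog y$ have value $\geq0$, and forms regular at $x$ have value $\geq1$.
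\qed

\medskip
A subset $S\subset\bK$ \emph{separates $s$-jets} if no non-zero $\bF$-linear differential operator $\bK\to\bK$ of order $\leq s$ vanishes on $S$. Equivalently, the Taylor series of its elements span $\bK[[u_1,\ldots,u_\nu]]/(u)^{s+1}$ over $\bK$. If $S$ and $S'$ separate $s$-jets and $s'$-jets, then $S\cdot S'$ separates $(s+s')$-jets.

\section{Cartier systems}
\label{Systems}

We now isolate the features of a geometrically non-normal variety that survive degeneration.

\begin{definition}
A \emph{Cartier system} of dimension $\nu$ consists of a field $K$ as above, a non-zero form $\omega\in\Lambda^\nu\Omega^1_{K/F}$, a lattice $\Lambda$ with two elements $\theta,d$, and $\bF$-subspaces $S_m\subset\bK$ for $m\in\Lambda$, such that:
\begin{enumerate}
\item[(C1)] $S_mS_{m'}\subset S_{m+m'}$ and $1\in S_0\cap S_d$.
\item[(C2)] For all $m\in\Lambda$ and $g\in\bK$ there are $m'\in\Lambda$ and $0\neq c\in S_{m'}$ with $cg\in S_{m+m'}$.
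\item[(C3)] $\mathscr C_q(S_{qm+\theta}\,\omega)\subset S_{m+\theta}\,\omega$ for all $m$ and $q$.
\item[(C4)] $S_m$ lies in the $\bF$-span of $K\cap S_{m+3pd}$ for all $m$.
\end{enumerate}
\end{definition}

No finite generation is assumed. The degrees $m$ with $S_m\neq0$ form a semigroup, which generates $\Lambda$ by (C2). For $m,m'\in\Lambda_\RR$, write $m\leq m'$ if $m'-m$ lies in the closed convex cone spanned by this semigroup, and $m<m'$ if it lies in the interior. A finitely generated semigroup contains a translate of its saturation. Consequently, for lattice points $m_j$ and $j\to\infty$:
\begin{equation}
\label{deep}
\text{if $m_j/j$ tends to a limit $>0$, then $S_{m_j}\neq0$ for large $j$.}
\end{equation}

A \emph{$\QQ$-section} of degree $m\in\Lambda_\QQ$ is a formal root $g^{1/j}\in\bK^\times\otimes\QQ$ with $0\neq g\in S_{jm}$. These exist in every rational degree $m>0$. By (C1), a $\QQ$-section of degree $m$ may also be regarded as one of degree $m+\gamma d$, for rational $\gamma\geq0$.

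Let $V$, $F'$, $Y$ and $C$ be as in Proposition \ref{conductor}, with $V$ projective. Let $K=F(V)$, and let $\pi:Y\to V$ be the projection. Fix $\omega$, and write $K_V$ and $K_Y$ for its divisors, so that $K_Y+C=\pi^*K_V$. Put
$$
d=\lfloor C/(p-1)\rfloor\quad\text{and}\quad\theta=\pi^*K_V-(p-1)d.
$$
Then $d$ has the same support as $C$, and both $C-(p-1)d$ and $2pd-C$ are effective.

\begin{proposition}
\label{from varieties}
Let $\Lambda$ be a group of Weil divisors on $Y$ generated by $d$, $\pi^*K_V$ and finitely many further pullbacks from $V$. If it contains a big divisor, then $S_m=H^0(Y,\O_Y(m))\otimes_{F'}\bF$ is a Cartier system.
\end{proposition}

\proof
Condition (C1) is clear, and (C2) follows from bigness. Let $Y^\circ$ be the regular locus. On the Gorenstein variety $Y^\circ\otimes_{F'}\bF$, the Cartier operator is the trace of Frobenius on the dualizing sheaf. The space $S_{m+\theta}\omega$ consists of the sections of this sheaf twisted by $m+E$, where $E=\theta-K_Y$ is effective. Since $q(m+E)-(qm+E)$ is effective, (C3) follows.

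The ramification indices of $\pi$ divide $p$, so $pd$ is a pullback. Given $m$, there is thus some $2p\leq i<3p$ with $m+id=\pi^*M$. By the defining property of the conductor,
$$
H^0(Y,\O_Y(m))\subset H^0(Y,\O_Y(\pi^*M-C))\subset H^0(V,\O_V(M))\otimes_FF'.
$$
This gives (C4).
\qed

\begin{proposition}
\label{degeneration}
Let $S$ be a Cartier system and $w$ a separable valuation of $K$. Then
$$
S'_{(m,j)}=\{[g]_j\mid g\in S_m,\ w(g)\geq j\}
$$
is a Cartier system for the field $\kappa(w)$ and the lattice $\Lambda\oplus\ZZ$, with $\omega'=[\omega]_{w(\omega)}$, $\theta'=(\theta,-w(\omega))$ and $d'=(d,0)$.
\end{proposition}

\proof
Conditions (C1) and (C2) follow by passing to leading terms. Condition (C3) follows from \eqref{residue}, and (C4) from \eqref{orthogonal}.
\qed

\medskip
Cartier systems contain Jacobians. This parallels the fact that Jacobian ideals consist of test elements in tight closure theory.

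\begin{lemma}
\label{jacobian}
Let $m>0$, $0\neq b\in S_m$, and $a_i\in S_{j_im}$ with $j_i\geq1$ for $1\leq i\leq\nu$. Put $y_i=a_i/b^{j_i}$ and $l=1+\sum j_i$. Then $W=b^l\,dy$ lies in $S_{lm+\theta}\,\omega$.
\end{lemma}

\proof
We may assume that $y$ is a separating basis, so $W=ba_1\cdots a_\nu\dlog y$. By (C2) and \eqref{deep} there is some $0\neq c\in S_{jm}$ with $cW\in S_{(j+l)m+\theta}\omega$. The element $c/b^j$ is algebraic over $\bF(y)$. Homogenizing a minimal equation gives $\sum P_i(b,a)c^i=0$, where $P_i$ is a weighted homogeneous polynomial of weight $j_0-ij$ and $P_0\neq0$. Hence $P_0W\in S_{(j_0+l)m+\theta}\omega$.

Let $M$ be a term of $P_0$ and take $q>j_0$. Then $Q=(ba_1\cdots a_\nu)^{q-1}/M$ is a polynomial in $b,a$, and
$$
QP_0W=(ba_1\cdots a_\nu)^q\,(P_0/M)\dlog y\ \in\ S_{qlm+\theta}\,\omega.
$$
Here $P_0/M$ is a Laurent polynomial in $y$ with constant term $1$, and its exponents have absolute value $<q$. So $\mathscr C_q(QP_0W)=W$, and (C3) applies.
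\qed

\section{Filtered differential rings}
\label{Differential}

In this section $R$ is a domain containing $\QQ$, with commuting derivations $\partial_1,\ldots,\partial_\nu$, where $\nu\geq1$. We assume that $R$ is the union of $\QQ$-subspaces $R_1\subset R_2\subset\ldots$ with
$$
R_iR_j\subset R_{i+j}\quad\text{and}\quad\partial_iR_j\subset R_{j+c}
$$
for a fixed integer $c\geq0$. We also assume that $R_1$ contains $1$ and elements $x_1,\ldots,x_\nu$ with $\partial_ix_j=\delta_{ij}$. Separation of jets refers to the Taylor series $\tau(f)=\sum\partial^a(f)u^a/a!$.

\begin{proposition}
\label{first integrals}
Suppose there is an integer $C\geq1$ such that no $R_j$ separates $Cj$-jets. Then there is a subfield $E\subset\Frac(R)$ such that each $R_j$ spans a finite-dimensional $E$-vector space, and the gradients of the elements of $E$ span a proper subspace of $\Frac(R)^\nu$.
\end{proposition}

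\proof
Let $B$ be an algebraic closure of $\Frac(R)$, with the extended derivations. Put $A=B\otimes_\QQ B$ and $A_j=B\otimes R_j$, and let $\mm\subset A$ be the kernel of multiplication. Extend $\tau$ to $A\to B[[u]]$ by $b\otimes f\mapsto b\tau(f)$. The \emph{order} of an element of $A$ is the order of this series. For integers $l\geq1$, let $\mathfrak a_l\subset A$ be the ideal generated by the elements of $A_j$ of order $>lj$, for all $j\geq1$. Let $\mathscr P$ be the set of primes $\pp$ with $\mathfrak a_l\subset\pp\subset\mm$ for some $l$.

For such a prime, the image of $A_j$ in $A/\pp$ has dimension at most $(lj+1)^\nu$ over the first copy of $B$. So $A/\pp$ has transcendence degree at most $\nu$.

\medskip
{\bf Step 1:} \emph{Primes in $\mathscr P$ can be composed.}
Given $\pp,\pp'\in\mathscr P$, form $D=A/\pp\otimes_BA/\pp'$, using the second copy of $B$ on the left and the first copy on the right. This quotient of $B\otimes B\otimes B$ is a domain, because $B$ is algebraically closed. Let $\qq$ be the kernel of
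$$
A\longrightarrow D,\qquad b\otimes f\longmapsto b\otimes1\otimes f.
$$
Multiplying two adjacent factors shows $\qq\subset\pp\cap\pp'$.

We claim $\qq\in\mathscr P$. Suppose $\mathfrak a_l\subset\pp\cap\pp'$, and let $\sum b_i\otimes f_i\in A_j$ have order $>l(2+cl)j$. For $|a|\leq lj$, the element $\sum b_i\otimes\partial^af_i$ lies in $A_{(1+cl)j}$ and has order $>l(1+cl)j$, so it lies in $\pp$. Thus $\sum b_i\otimes1\otimes f_i\in A/\pp\otimes_BA_j$ is killed by the base change of the $B$-linear map $A_j\to B[[u]]/(u)^{lj+1}$. The kernel of the latter map lies in $\pp'$. So our element vanishes in $D$, and $\mathfrak a_{l(2+cl)}\subset\qq$.

\medskip
{\bf Step 2:} \emph{Construction of $E$.}
Choose $\pp\in\mathscr P$ such that $A/\pp$ has maximal transcendence degree. Then $\qq=\pp$ for every $\pp'$. So $\pp$ is the smallest element of $\mathscr P$. In particular, it is stable under the diagonal action of the Galois group of $B$ over $\Frac(R)$. Put
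$$
E=\{b\in\Frac(R)\mid b\otimes1-1\otimes b\in\pp\}.
$$
Choose $f_1,\ldots,f_h\in R_j$ such that the $1\otimes f_i$ form a basis for the image of $A_j$ in $A/\pp$. For $f\in R_j$, write $1\otimes f\equiv\sum b_i\otimes f_i$ modulo $\pp$. The $b_i$ are unique, hence lie in $\Frac(R)$, and $f=\sum b_if_i$. Now take $\pp'=\pp$. Since $\qq=\pp$, we have in $D$
$$
\sum b_i\otimes1\otimes f_i=1\otimes1\otimes f=\sum1\otimes b_i\otimes f_i.
$$
Linear independence gives $b_i\in E$. So $R_j$ lies in the $E$-span of the $f_i$.

\medskip
{\bf Step 3:} \emph{The gradients of $E$ do not span.}
We first show that $\tau(\mathfrak a_{2C})$ does not generate a $(u)$-primary ideal. Otherwise, after taking powers, we find a single $j$ and elements $g_1,\ldots,g_h\in\tau(A_j)$ of order $>2Cj$ with $(u)^s\subset(g_1,\ldots,g_h)$ for some $s$. Modulo $(g_1,\ldots,g_h)^i\subset(u)^{2Cij}$, every series is then a $B$-linear combination of monomials $u^ag^{a'}$ with $|a|<s$ and $|a'|<i$. These lie in $\tau(A_{ij+s})$, because the $u_l$ lie in $\tau(A_1)$. So $R_{ij+s}$ separates $(2Cij-1)$-jets, which is impossible for large $i$.

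Hence $\tau(\mathfrak a_{2C})$ lies in a prime $\mathfrak P\neq(u)$. Its preimage belongs to $\mathscr P$ and so contains $\pp$. Thus $\tau(b)-b\in\mathfrak P$ for all $b\in E$. If the gradients spanned, these series would generate $(u)$.
\qed

\section{Curves of bounded degree}
\label{Curves}

Suppose $F\subset K_1\subset K$ and that $K_1\subset K$ is a regular extension of transcendence degree one. We then speak of a \emph{curve structure} on $K$. Its places $w$ have degrees $\deg(w)=[\kappa(w):K_1]$. The \emph{height} of $u\in K^\times\otimes\QQ$ is
$$
h(u)=\sum_w\max\{w(u),0\}\deg(w).
$$
Put $\bK_1=K_1\otimes_F\bF$. For $u\in\bK\smallsetminus\bK_1$, the height equals $[\bK:\bK_1(u)]$.

\begin{proposition}
\label{curve}
For all integers $n,C\geq1$ there is an integer $r$ with the following property. Let $S$ be a Cartier system of dimension $1\leq\nu\leq n$ in characteristic $p>r$, and let $m\in\Lambda$ satisfy:
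\begin{enumerate}
\item We have $m>0$ and $\theta\leq m$.
\item The space $K\cap S_{m-3pd}$ separates $1$-jets.
\item If $m'\leq jm$ with an integer $j\geq1$, then $S_{m'}$ does not separate $Cj$-jets.
\end{enumerate}
Then $K$ has a curve structure such that $h(b/a)\leq r\lambda$ for all $\lambda>0$ and all $\QQ$-sections $a,b$ of a common degree $m'\leq\lambda m$.
\end{proposition}

\proof
Suppose not. Choose a counterexample for each $r$, and a non-principal ultrafilter on the set of these $r$. We may assume that $\nu$ is constant. Below, statements hold for almost all members of the sequence, and \emph{bounded} means bounded independently of the member.

\medskip
{\bf Step 1:} \emph{A filtration compatible with derivatives.}
Choose $b,a_1,\ldots,a_\nu$ in $K\cap S_{m-3pd}\subset S_m$ such that the $x_i=a_i/b$ form a separating basis. By Lemma \ref{jacobian} we have $b^{\nu+1}dx=J\omega$ with $J\in K\cap S_{(\nu+1)m+\theta}$. Put
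$$
m^*=(\nu+2)m+\theta,\qquad b^*=bJ\in K\cap S_{m^*-3pd},\qquad R_j=K\cap(b^*)^{-j}S_{jm^*}.
$$
Then $m\leq m^*\leq(\nu+3)m$, and $1,x_i\in R_1$. For $f\in R_j$, apply Lemma \ref{jacobian} with denominator $b^*$ to the functions $f$ and $x_l$, $l\neq i$. It gives
$$
(b^*)^{j+\nu}Jb^{-\nu-1}\,\partial f/\partial x_i\ \in\ S_{(j+\nu)m^*+\theta}.
$$
Multiplying by $b^{\nu+2}$, we get $\partial f/\partial x_i\in R_{j+\nu+1}$.

\medskip
{\bf Step 2:} \emph{Passage to characteristic zero.}
Let $\mathbf R_j$ be the ultraproduct of the $R_j$, and let $\mathbf R=\bigcup_j\mathbf R_j$. This domain contains $\QQ$. Separation of jets of a fixed order is the non-vanishing of a determinant of fixed size, so by (3) the space $\mathbf R_j$ does not separate $C(\nu+3)j$-jets. Let $E$ be the field from Proposition \ref{first integrals}. Choose $y_1,\ldots,y_\nu\in\Frac(\mathbf R)$ with independent gradients, such that the gradients of $E$ lie in the span of those of $y_2,\ldots,y_\nu$. Then $\partial/\partial y_1$ kills $E$.

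Returning to the members of the sequence, we obtain a separating basis $y_i=c_i/c_0$ of $K$ with $c_0,\ldots,c_\nu\in S_{\tilde m}$, where $\tilde m=j_0m^*$ and $j_0$ is bounded. Let $L=\bK^p(y_2,\ldots,y_\nu)$ be the kernel of $\partial/\partial y_1$ on $\bK$. For each fixed $j$, the $L$-span of $R_j$ has bounded dimension. By (C4), multiplication by $b^{\nu+2}b^*$ maps $S_{(\nu+2)\tilde m+\theta}$ into the $\bF$-span of $K\cap S_{jm^*}$, with $j=(\nu+2)j_0+2$. So the $L$-span of $S_{(\nu+2)\tilde m+\theta}$ has dimension at most some constant $r_0$, and $r_0<p$.

Let $K_1$ be the algebraic closure of $F(y_2,\ldots,y_\nu)$ in $K$. This is a curve structure. We show that it satisfies the assertion with $r_0$ in place of $r$, which is the desired contradiction.

\medskip
{\bf Step 3:} \emph{Jets along the curve.}
Put $U_j=c_0^{-j}S_{j\tilde m}$ and $W=c_0\cdots c_\nu\dlog y$. By Lemma \ref{jacobian}, $W\in S_{(\nu+1)\tilde m+\theta}\omega$. Let $g\in U_q$, and write $g=\sum g_a^qy^a$ as in \eqref{expansion}. The expression $(c_0\cdots c_\nu)^{q-1}y^{-a}$ is a monomial in the $c_i$, so (C3) gives
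$$
g_ac_0W=\mathscr C_q\big(gc_0^q\cdot(c_0\cdots c_\nu)^{q-1}y^{-a}\cdot W\big)\ \in\ S_{(\nu+2)\tilde m+\theta}\,\omega.
$$
Thus all $g_a$ lie in one $L$-vector space of dimension $\leq r_0$. It follows that $U_q$ spans a space of dimension $\leq r_0q$ over $\bK^{pq}\bK_1$. Differential operators over $\bK_1$ of order $<pq$ are linear over this field. So $U_q$ does not separate $r_0q$-jets relative to $\bK_1$.

\medskip
{\bf Step 4:} \emph{The $\bK_1$-span of $U_j$ has dimension at most $r_0j+1$, for every $j\geq1$.}
Suppose $U_j$ contains $s+1\geq2$ elements independent over $\bK_1$. Their Taylor series with respect to $y_1$ are $\bK$-independent in $\bK[[u]]$, because $\bK\otimes_{\bK_1}\bK$ is a noetherian domain. So some $\bK$-linear combination $\varphi$ of them has finite order $s'\geq s$. As $1,y_1\in U_1$, the products $\varphi^{i'}u^l$ with $i'\leq i$ and $l<s'$ show that $U_{ij+s'}$ separates $is'$-jets relative to $\bK_1$. Take $i=\lfloor(q-s')/j\rfloor$ and let $q\to\infty$. Step 3 yields $s'\leq r_0j$.

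\medskip
{\bf Step 5:} \emph{The height bound.}
Taking powers, we may assume that $a,b\in S_{m'}$. We may also assume that $b/a$ is non-constant, say of height $\delta$. By (C2) some $S_{m''}$ contains a basis $e_1,\ldots,e_\delta$ of $\bK$ over $\bK_1(b/a)$. The $\delta(i+1)$ elements $e_la^{i'}b^{i-i'}$ of $S_{im'+m''}$ are independent over $\bK_1$. For $\lambda'>\lambda$ we have $m'<\lambda'\tilde m$. So for large $i$, by \eqref{deep}, multiplication by a non-zero element embeds $S_{im'+m''}$ into $U_{\lceil\lambda'i\rceil}$. Step 4 gives $\delta\leq r_0\lambda'$.
\qed

\section{Separable poles}
\label{Poles}

Let $S$ be a Cartier system and $\rho>0$. Suppose we are given $e\in\Lambda_\QQ$ with
\begin{equation}
\label{small}
e>0,\qquad\theta+(p-1)d\leq e,\qquad\rho d\not\leq e.
\end{equation}
In the situation of Proposition \ref{from varieties}, this says that $K_V$ is small compared with the conductor. Let $\mu$ be the largest real number with $\mu d\leq e$, and put $N=e-\mu d$. Then $0<\mu<\rho$, and $\lambda d+tN>0$ for all $\lambda,t>0$. The vector $N$ lies on the boundary of the cone. So there is a linear form $\ell$, non-negative on the cone, with $\ell(N)=0$ and $\ell(d)=1$.

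\begin{theorem}
\label{poles}
For all $n$ and $\rho$ there is a number $p_1(n,\rho)$ with the following property. Suppose that $\nu\leq n$, $p>p_1(n,\rho)$, and \eqref{small} holds. Then $\nu\geq1$. Moreover, there are integers $T,\gamma>0$ and separable valuations $w_1,\ldots,w_h$ such that for every $\QQ$-section $a$ of degree $TN+\delta d$ with $0<\delta\leq1$, there is a $\QQ$-section $b$ of degree $\deg(a)+\gamma d$ with $w_i(b)\leq w_i(a)-1/2$ for some $i$.
\end{theorem}

\proof
Put $\|m\|=\inf\{\lambda\geq0\mid m\leq\lambda d+tN\text{ for some }t\geq0\}$, and
$$
\sigma=\inf\{\|m\|/s\mid s\geq1\text{ and $S_m$ separates $s$-jets}\}.
$$
This number is finite by (C2). It plays the role of an inverse Seshadri constant.

\medskip
{\bf Step 1:} \emph{Let $s\geq0$ and $\lambda>(\nu+s)\sigma-(p-1-\mu)$. Then there is a $t_0$ such that $S_m$ separates $s$-jets for all $m\geq\lambda d+t_0N$.}
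Choose $S_{m'}$ separating $s'$-jets such that $\alpha=(\nu+s)/s'$ satisfies $\alpha\|m'\|<\lambda+p-1-\mu$. By \eqref{small} we have
\begin{equation}
\label{theta}
\theta\leq N-(p-1-\mu)d.
\end{equation}
So $m-\theta>\alpha m'$ if $t_0$ is large. For large $q$, by \eqref{deep}, the space $S_{q(m-\theta)+\theta}$ contains a non-zero multiple of $S_{\lceil q\alpha\rceil m'}$. It therefore separates $q(\nu+s)$-jets.

Suppose a non-zero operator $P$ of order $\leq s$ kills $S_m$. By (C3), the non-zero map
$$
g\longmapsto\big(P(\mathscr C_q(g\omega)/\omega)\big)^q
$$
kills $S_{q(m-\theta)+\theta}$. It is the composite of a $\bK^q$-linear map, which has order $\leq\nu(q-1)$, and the Frobenius twist of $P$, which has order $\leq qs$. This is a contradiction.

\medskip
{\bf Step 2:} \emph{We have $\nu\geq1$ and $\sigma\geq p/2n$.}
Recall that $d+N>0$. By Dirichlet's Approximation Theorem, there are arbitrarily large integers $t$ and points $N_t\in\Lambda$ with
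$$
(t-1)N-d\ \leq\ N_t\ \leq\ (t+1)N+d.
$$
If $\nu\sigma<p-4-\mu$, then Step 1 with $s=0$ and $\lambda=-3$ gives $S_{N_t-2d}\neq0$ for large $t$. But $\ell(N_t-2d)\leq-1$. So $\nu\sigma\geq p-4-\rho\geq p/2$ for large $p$.

\medskip
{\bf Step 3:} \emph{Choice of a curve structure.}
Put $c=\lceil(n+1)\sigma\rceil+7p$ and $m_s=N_t+scd$. By Step 1 we may fix $t\geq3$ such that $S_{m_s-6pd}$ separates $s$-jets for all $1\leq s\leq p$. By (C4), so does $K\cap S_{m_s-3pd}$. Put $T=t+2$. Then
\begin{equation}
\label{sizes}
m_s\leq2s\,m_1,\qquad0<m_1<TN+(c+2)d,\qquad TN+(c+3)d\leq3m_1.
\end{equation}
Moreover $\theta\leq m_1$ by \eqref{theta}, and $\|m_1\|\leq c+1\leq(17n+1)\sigma$ by Step 2. By the definition of $\sigma$, Proposition \ref{curve} applies to $m_1$ with $C=17n+2$. We obtain a curve structure $K_1\subset K$, with a constant $r$ depending only on $n$.

\medskip
{\bf Step 4:} \emph{Conclusion.}
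Put $s=6r+1$, and assume $p>2sr$. Fix $0\neq b_0\in K\cap S_{m_1}\subset S_{m_s}$. The space $b_0^{-1}(K\cap S_{m_s})$ separates $s$-jets, so it contains $s+1$ functions $f_0,\ldots,f_s$ independent over $K_1$. Let $\sum n_iw_i$ be the smallest effective divisor on the curve that bounds their poles. Its degree is at least $s$.

By \eqref{sizes}, each $f_j$ has height $\leq2sr<p$. Hence $\deg(w_i)<p$, and $\kappa(w_i)$ is separable over $K_1$. As $K_1\subset K$ is separable over $F$, the $w_i$ are separable valuations.

Now let $a$ be given. By \eqref{sizes} there is a $\QQ$-section $b_1$ of degree $\deg(a)+(c+2)d-m_1$. Then $b_0b_1$ and $a$ are both $\QQ$-sections of degree $\deg(a)+(c+2)d\leq3m_1$. So $h(b_0b_1/a)\leq3r<s/2$, and there is an index $i$ with $w_i(b_0b_1/a)<n_i/2$. Choose $f_j$ with $w_i(f_j)=-n_i$. Then $b=f_jb_0b_1$ has the required properties, with $\gamma=sc+2$.
\qed

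\medskip
From now on we put $p_0(n)=\max\{2,p_1(n,2n+1)\}$. Note that \eqref{small} remains true when $\rho$ is increased.

\section{Varieties of Picard number one}
\label{Picard}

\begin{theorem}
\label{main separable}
Let $V$ be a normal, $\QQ$-factorial, geometrically reduced projective variety of dimension $n$ over $F$, with $\rho(V)=1$ and $-K_V$ nef. Suppose $p>p_0(n)$. If $V$ is geometrically normal at its separable points, then it is geometrically normal. In particular, this holds if $V$ is $F$-pure.
\end{theorem}

\proof
Suppose $V$ is not geometrically normal, and form $Y$ and $d$ as in Section \ref{Systems}. Since $\pi$ is purely inseparable, $Y$ is $\QQ$-factorial of Picard number one. So $d$ is ample, and Proposition \ref{from varieties} applies to the lattice generated by $d$ and $\pi^*K_V$. Condition \eqref{small} holds for $e=d$ and $\rho=2$, and here $N=0$.

Apply Theorem \ref{poles} to $a=1$, regarded as a section of degree $d$. We get a separable valuation $w$ and a $\QQ$-section $b$ of degree $(1+\gamma)d$ with $w(b)<0$. A power of $b$ is a rational function on $V$ that is regular outside $\pi(C)$. So the center of $w$ lies on $\pi(C)$. This is a separable point at which $V$ is not geometrically normal. The last assertion follows from Proposition \ref{F-pure}.
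\qed

\section{Log canonical pairs}
\label{Pairs}

In this section we assume that \emph{log resolutions exist in dimension $\leq n$ over $F$}. This means the following. For each projective variety $U_0$ of dimension $\leq n$ and each proper closed subset, there is a projective birational morphism $U\to U_0$ with $U$ regular, such that the preimage of the subset and the exceptional locus together form a divisor with simple normal crossings. This holds for $n\leq3$ by \cite{CP}.

\begin{lemma}
\label{threshold}
Suppose $\nu\leq n$. Let $\eta_0$ be a logarithmic $\QQ$-form, and $\eta_1$ a $\QQ$-form with $w(\eta_1)\leq0$ for some separable $w$. Then there is a rational $0\leq t\leq1$ such that $\eta_t=\eta_0^{1-t}\eta_1^t$ is logarithmic and has value zero at some separable valuation.
\end{lemma}

\proof
Choose a regular projective model on which the divisors of $\eta_0$ and $\eta_1$ are supported on a divisor with simple normal crossings. Let $v_1,\ldots,v_h$ be the separable valuations among its components. By Lemma \ref{snc}, the form $\eta_t$ is logarithmic if all $v_i(\eta_t)\geq0$. By the same lemma, some $v_i(\eta_1)\leq0$. Take the smallest $t$ at which one of the affine functions $v_i(\eta_t)$ vanishes.
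\qed

\begin{lemma}
\label{adjunction}
If $\eta$ is logarithmic and $w$ is separable with $w(\eta)=0$, then the residue $[\eta]_0$ is a logarithmic $\QQ$-form on $\kappa(w)$.
\end{lemma}

\proof
Let $w'$ be a separable valuation of $\kappa(w)$. Choose a normal model on which $w$ is a divisor and the composite valuation is centered at a point with residue field $\kappa(w')$. This point has codimension two. By resolution for excellent surfaces \cite{Lip}, we may assume that its local ring is regular with parameters $x_1,x_2$, that $w=\ord_{x_1}$, and that $\dv(\eta)$ is supported on $x_1x_2=0$. The point is separable, hence smooth, so $\ord_{x_2}$ is separable. Now $w'([\eta]_0)$ equals the value of $\eta$ at $\ord_{x_2}$, which is non-negative.
\qed

\medskip
A \emph{marking of level $\rho$} on a Cartier system is a pair of $\QQ$-sections $\alpha,\beta$ such that $\omega\beta/\alpha$ is logarithmic and
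$$
\deg(\beta)-\deg(\alpha)=\theta+(p-1)d,\qquad\rho d\not\leq\deg(\beta).
$$
One should think of $\alpha$ as a log Calabi--Yau boundary, and of $\beta$ as a small error term.

\begin{proposition}
\label{induction}
Suppose $p>p_0(n)$ and $0<\rho\leq2n+1$. If a Cartier system of dimension $\nu\leq n$ has a marking of level $\rho$, then $\nu\geq1$, and some Cartier system of dimension $\nu-1$ has a marking of level $\rho+2$.
\end{proposition}

\proof
Multiply $\alpha$ and $\beta$ by a $\QQ$-section of small degree $>0$. Then $e=\deg(\beta)$ satisfies \eqref{small}, and Theorem \ref{poles} gives $\nu\geq1$. We use $N$ and $\ell$ from Section \ref{Poles}, and put $\eta=\omega\beta/\alpha$.

Consider triples $(\gamma,a,b)$, where $\gamma\geq0$ is rational and $a,b$ are $\QQ$-sections with
$$
\ell(\deg a)<1,\qquad\deg(b)=e+\deg(a)+\gamma d.
$$
Call such a triple \emph{critical} if $\omega b/(\alpha a)$ has value $\leq0$ at some separable valuation.

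Critical triples exist. Indeed, take $T$ and the $w_i$ from Theorem \ref{poles}, and an integer $j\geq1$ with $j\geq2w_i(\eta)$ for all $i$. Choose $0<\delta<1/j$ such that $TN+\delta d$ is rational, and a $\QQ$-section $a_0$ of this degree. Let $b_0$ be the $\QQ$-section provided by the theorem. Then $a=a_0^j$ and $b=\beta b_0^j$ form a critical triple.

Let $\gamma_0$ be the infimum of $\gamma$ over all critical triples, and choose one with $\gamma<\gamma_0+1$. Replace it by $(t\gamma,a^t,\beta^{1-t}b^t)$, with $t$ as in Lemma \ref{threshold}. Now $\omega b/(\alpha a)$ is logarithmic, and has value zero at some separable valuation $w$.

Let $S'$ be the Cartier system attached to $w$ by Proposition \ref{degeneration}. Let $\beta'$ be the leading term of $b$. Let $\alpha'$ be the leading term of $\alpha a$, regarded as a $\QQ$-section of degree $\deg(\alpha)+\deg(a)+\gamma d$. Since $w(b)-w(\alpha a)=-w(\omega)$, we have $\deg(\beta')-\deg(\alpha')=\theta'+(p-1)d'$. The form $\omega'\beta'/\alpha'$ is logarithmic by Lemma \ref{adjunction}. It remains to check that $(\rho+2)d'\not\leq\deg(\beta')$.

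Suppose first that $\gamma\leq1$. Then $\ell(\deg b)<\rho+2$. This suffices, because $\ell$ composed with the projection $\Lambda\oplus\ZZ\to\Lambda$ is non-negative on the cone of $S'$.

Now suppose $\gamma>1$. We show that even $d'\not\leq\deg(\beta')$. Assume the contrary. Choose a $\QQ$-section $c$ of $S$ whose leading term $c'$ has degree $>0$ in $S'$. Replacing $c$ by a root, we achieve $\ell(\deg ac)<1$. The rational degree $\deg(\beta')+\deg(c')-d'$ is $>0$, so it carries a $\QQ$-section of $S'$. This is the leading term of a $\QQ$-section $b_1$ of $S$ with
$$
\deg(b_1)=\deg(bc)-d\quad\text{and}\quad w(b_1)=w(bc).
$$
Then $(\gamma-1,ac,b_1)$ is critical, contradicting $\gamma-1<\gamma_0$.
\qed

\begin{theorem}
\label{main pairs}
Suppose $p>p_0(n)$ and that log resolutions exist in dimension $\leq n$ over $F$. Let $V$ be a normal, geometrically reduced projective variety of dimension $n$, and $\Delta$ an effective $\QQ$-divisor. If $(V,\Delta)$ is log canonical and $-(K_V+\Delta)$ is nef, then $V$ is geometrically normal.
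\end{theorem}

\proof
Suppose not. Then $F$ is imperfect, hence infinite. Choose a log resolution $\varphi:U\to V$, and write $K_U+\Delta_U=\varphi^*(K_V+\Delta)$ with $K_U=\dv(\omega)$. Let $A$ be an effective ample divisor on $U$. Consider the Cartier system of Proposition \ref{from varieties} for the lattice generated by $d$, $\pi^*K_V$ and $\pi^*\varphi_*A$.

For small rational $\epsilon>0$, the divisor $e=\epsilon\pi^*\varphi_*A$ has smaller projective degree than $d$. So $d\not\leq e$. Let $\beta=1$, regarded as a $\QQ$-section of degree $e$.

The $\QQ$-divisor $M=\epsilon A-(K_U+\Delta_U)$ is ample. Take $j$ with $jM$ very ample, and a general member $H=jM+\dv(g)$. The divisor $\dv(g)/j+\epsilon A-K_U=H/j+\Delta_U$ has effective image on $V$. So $\alpha=g^{1/j}$ is a $\QQ$-section of degree $e-\pi^*K_V$. Furthermore
$$
\dv(\omega\beta/\alpha)=\epsilon A-\Delta_U-H/j.
$$
At separable points, $U$ and the strata of $\Delta_U$ are smooth, and by Bertini's Theorem $H$ is transversal to them. The coefficients of $\Delta_U+H/j$ are at most one. So $\omega\beta/\alpha$ is logarithmic by Lemma \ref{snc}, and we have a marking of level one.

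Applying Proposition \ref{induction} $n$ times, we reach a Cartier system of dimension zero with a marking of level $2n+1$. The same proposition says that this is impossible.
\qed

\section{Fibrations with prescribed singularities}
\label{Examples}

In this section $k$ is an algebraically closed field of any characteristic $p>0$.

\begin{theorem}
\label{main examples}
Let $q>1$ be a power of $p$, and $g\in k[y_1,\ldots,y_s]$ a polynomial that is not a $p$-th power. Then there are a smooth Fano variety $X$ with $\rho(X)=2$, a Mori fibration $f:X\to\PP^1$, and an open set $X^\circ\subset X$ with a smooth surjection $(y,z):X^\circ\to\AA^{s+1}$, such that $f=z^q-g(y)$ on $X^\circ$.
\end{theorem}

\proof
Fix a power $Q\geq\max\{q,\deg(g)\}$ of $p$ and a large integer $M$. Choose linear forms $\lambda_1,\ldots,\lambda_M$ in $s$ variables, any $s$ of which are independent.

\medskip
{\bf Step 1:} \emph{An inseparable quotient of projective space.}
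The group scheme $G=\alpha_q^s$ acts on $A=k[x_0,a_1,\ldots,a_s,w_1,\ldots,w_M]$ by
$$
x_0\mapsto x_0,\qquad a_j\mapsto a_j+\epsilon_jx_0^Q,\qquad w_i\mapsto w_i+\lambda_i(\epsilon)w_i^Q.
$$
This is homogeneous if we put $\deg(\epsilon_j)=1-Q$. So it extends to an action of $G\rtimes\GG_m$. A non-zero point has non-trivial stabilizer if and only if
$$
cx_0=ca_j+\epsilon_jx_0^Q=cw_i+\lambda_i(\epsilon)w_i^Q=0\quad\text{for all $i,j$}
$$
for some $(\epsilon,c)\neq0$ in the Lie algebra. This forces $x_0=0$. For $c=1$ we get $a=0$, and each $\epsilon$ allows only finitely many $w$. For $c=0$, at most $s-1$ of the $w_i$ are non-zero. So these points form a closed set of dimension $<2s$ in $P=\Proj(A)$. Let $U\subset P$ be its complement.

The map $\pi:P\to P'=\Proj(A^G)$ is a finite universal homeomorphism. The open set $U'=\pi(U)$ is the quotient of the punctured cone over $U$ by a free action of $G\rtimes\GG_m$. So $U'$ is smooth, $\pi:U\to U'$ is flat of degree $q^s$, and $\O_U(1)$ is the pullback of an invertible sheaf $\O_{U'}(1)$.

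A $\GG_a^s$-torsor over an affine scheme is trivial. Hence, locally on $U'$, there are sections $u_1,\ldots,u_s$ of $\O_U(1-Q)$ on which $G$ acts by $u_j\mapsto u_j+\epsilon_j$. The monomials in $u$ with exponents $<q$ form a basis over the invariants. The coefficient of $(u_1\cdots u_s)^{q-1}$ does not depend on the choice of $u$. It defines surjections
$$
I:\pi_*\O_U(j)\longrightarrow\O_{U'}(j+e),\qquad e=s(q-1)(Q-1),
$$
and generates $\omega_{U/U'}(e)$. Therefore $\pi^*\omega_{U'}=\O_U(e-M-s-1)$.

\medskip
{\bf Step 2:} \emph{A smooth Fano variety $X_0$.}
The ideal of a closed fiber of $\pi$ in $U$ contains $\mm^{q^s}$. So forms of degree $\geq2q^s$ surject onto the preimage of the first infinitesimal neighborhood of any closed point of $U'$. Fix a multiple $r\geq2q^s+e$ of $q$, independent of $M$. Applying $I$, we see that the invariant forms of degree $r$ separate $1$-jets at each closed point of $U'$. They have no base points on $P'$, since they include all $q$-th powers of degree $r$.

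Let $X_0\subset P'$ be the intersection of $2s$ general such hypersurfaces. Then $X_0\subset U'$, and $X_0$ is smooth. Its preimage in $P$ is a complete intersection of dimension $M-s$. For large $M$ the latter is connected with Picard group $\ZZ$, by the Grothendieck--Lefschetz Theorem. So $X_0$ is connected with $\rho(X_0)=1$. The pullback of $\omega_{X_0}$ is $\O(e+2sr-M-s-1)$, so $X_0$ is Fano for large $M$.

\medskip
{\bf Step 3:} \emph{The map to $\AA^s$.}
On the chart $x_0\neq0$ of $U'$, the functions $y_j=(a_j/x_0)^q$ define a map to $\AA^s$. It is smooth, because it becomes a linear projection after the base change $\AA^s\to\AA^s/G$.

The closure in $P$ of each fiber is a linear space $\PP^M$, whose hyperplane at infinity is the fixed space $x_0=a=0$. The preimage of $X_0$ meets this hyperplane in dimension $M-1-2s$. So every fiber of $y$ on $X_0$ is non-empty, of dimension at least $M-2s$.

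For a given point to lie on $X_0$ and be critical for $y|X_0$ imposes $2s+(M-2s+1)$ conditions on the equations. So the critical locus has dimension at most $s-1$. For $M\geq3s$, the open set $X_0^\circ\subset X_0$ where $y$ is defined and smooth thus surjects onto $\AA^s$.

\medskip
{\bf Step 4:} \emph{The fibration.}
Let $h$ be the polynomial with $h(a/x_0)^q=g(y)$. For local sections $u$ as above, $a'_j=a_j-u_jx_0^Q$ is invariant. So $h_u=h(a'/x_0)$ is a rational function on $U'$, regular on this chart where $x_0\neq0$. Since $\deg(h)\leq Q$, the difference $h(a/x_0)-h_u$ has no pole along $x_0=0$. Consequently $g_u=g(y)-h_u^q$ is regular on the chart, and $h_u-h_{u'}$ is regular on overlaps.

Gluing the coordinates $z_u=z-h_u$ yields a $\PP^1$-bundle $X\to X_0$, with a section at infinity $\Sigma$. The expressions
$$
f=z_u^q-g_u=z^q-g(y)
$$
define a morphism $f:X\to\PP^1$, and $X\to X_0\times\PP^1$ is a finite universal homeomorphism. So $\rho(X)=2$ and $f$ has connected fibers. As $df\neq0$, we get $f_*(\O_X)=\O_{\PP^1}$.

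The divisor $-K_X$ is the sum of $2\Sigma$ and the pullback of $-K_{X_0}$, and $q\Sigma=f^*(\infty)$. So $-K_X$ is ample. Finally, let $X^\circ=X_0^\circ\times\AA^1$, with coordinate $z$ on the second factor.
\qed

\medskip
Take $q=p$ and $g=y^{p+1}$. Then each closed fiber over $\AA^1$ has an open set that maps smoothly onto the cuspidal curve $z^p=y^{p+1}$, and the fiber at infinity is non-reduced. So no closed fiber is normal. The generic fiber is a regular Fano variety of Picard number one over $k(t)$ that is not geometrically normal.

\section{Mori fiber spaces}

Let $k$ be an algebraically closed field of characteristic $p>0$.

\begin{theorem}
\label{main fibration}
Let $f:Z\to B$ be a fibration of relative dimension $n$, with $p>p_0(n)$. Assume that $f$ is separable, which is automatic if $\dim(B)=1$. Then the generic fiber is geometrically normal, and the general fiber is normal, in each of the following cases:
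\begin{enumerate}
\item The morphism $f$ is a Mori fibration and $Z$ is $F$-pure.
\item There is a log canonical pair $(Z,\Delta)$ such that $-(K_Z+\Delta)$ is nef on the generic fiber, and log resolutions exist in dimension $\leq n$ over $k(B)$. The latter condition holds for $n\leq3$.
\end{enumerate}
\end{theorem}

\proof
The generic fiber $V$ is a normal, geometrically reduced projective variety over $F=k(B)$. Its local rings are local rings of $Z$. In case (1) it is $\QQ$-factorial and $F$-pure, with $\rho(V)=1$ and $-K_V$ ample, so Theorem \ref{main separable} applies. In case (2) we apply Theorem \ref{main pairs} to $(V,\Delta|_V)$. The set of points of $B$ with geometrically normal fiber is constructible, which gives the assertion on general fibers.
\qed

\end{document}
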